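\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The divisor function modulo prime powers]{A short proof of the equidistribution of the divisor function modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan proved that the values $\tau(n)$, $n\le x$, of the divisor function are equidistributed among the reduced classes modulo $q=p^k$ for $q$ slightly beyond $x^{2/3}$, when $p$ is an odd prime and $k\ge 7$ is fixed. We give a short, elementary and self-contained proof, which works for every fixed $k\ge 5$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an arithmetic function is how large a modulus $q$ can be, compared with $x$, before its values up to $x$ stop being shared evenly among the reduced classes mod $q$. For the divisor function, one expects that
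\begin{align}
\label{goal} \sum_{\substack{n\le x\\ n\equiv a \bmod q}} \tau(n) - \frac{1}{\phi(q)} \sum_{\substack{n\le x\\ (n,q)=1}} \tau(n) \ll \frac{x^{1-\delta}}{q}
\end{align}
whenever $(a,q)=1$ and $x>q^{1+\epsilon}$, with some $\delta=\delta(\epsilon)>0$. Fourier analysis ties this problem to the Kloosterman sums
\[
S(n,b;q)=\sum_{\substack{u \bmod q\\ (u,q)=1}} e\Big(\frac{nu+b\overline{u}}{q}\Big),
\]
where $e(y)=\exp(2\pi i y)$ and $u\overline{u}\equiv 1 \bmod q$. Selberg and Hooley deduced (\ref{goal}) for $x>q^{3/2+\epsilon}$ from Weil's bound for these sums (see \cite{ponvau}), and this is still the record for general $q$.

Larger moduli can be reached after averaging over $a$ or $q$; see \cite{ban, blo, fou, fouiwa}. The first individual moduli to be treated past the exponent $\frac32$ were the smooth square-free ones, by Irving \cite{irv}. Khan \cite{kha} then dealt with $q=p^k$ for fixed $k\ge 7$. Liu, Shparlinski and Zhang \cite{lsz} made his result uniform in $k$ for $k$ large, through a longer argument based on estimates of Korobov and Konyagin. We do not pursue that uniformity. Our aim is a simpler proof of Khan's theorem, which is the case $k\ge 7$ of the following.

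\begin{theorem}\label{main}
Fix an integer $k\ge 5$, and put $\eta=1/(2^{k+2}k)$ and $\delta=\eta/4$. Then (\ref{goal}) holds whenever $q=p^k$ with $p$ an odd prime, $(a,q)=1$ and $x>q^{3/2-\eta}$. The implied constant depends only on $k$.
\end{theorem}

The saving comes from the next estimate.

\begin{theorem}\label{main2}
Fix an integer $k\ge 3$. Suppose that $q=p^k$ with $p$ an odd prime, $p\nmid b$, $\theta\in\mathbb{R}$ and $0<\lambda\le 1$. Then for $N\ge p^{1+\lambda}$ we have
\[
\sum_{1\le n\le N} S(n,b;q)\,e(n\theta) \ll N q^{1/2}\, p^{-\lambda 2^{2-k}}\log p,
\]
with an implied constant depending only on $k$.
\end{theorem}

We keep Khan's central observation: on each class $n\equiv r \bmod p$, Sali\'e's formula and the binomial series turn $S(n,b;q)$ into exponentials of polynomials, to which Weyl differencing applies. The argument around it is simplified in two ways.

First, Khan bounds the Weyl sum for each $r$ separately. This calls for Weyl's inequality in its $(k-2)$-fold form, a separate count of its degenerate terms, and the condition $N>p^{3/2+\epsilon}$. We observe that the leading coefficient of the polynomial takes each value only $O(1)$ times as $r$ varies. It is therefore enough to bound Weyl sums \emph{on average over the leading coefficient}. Differencing merely permutes the possible leading coefficients, so this average obeys a one-line recursion. The easier argument needs only $N>p^{1+\epsilon}$. As the critical length is $N\approx q^{1/4}$, this is why $k=5$ and $k=6$ are now included.

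Second, the passage to the divisor function in \cite{kha} and \cite{lsz} uses smooth weights, Poisson summation to each of the moduli $p,p^2,\dots,p^k$, Weil's bound and a comparison of main terms, and \cite{kha} also quotes the Selberg--Hooley theorem for large $x$. We need none of these. Like Irving \cite{irv}, we use rectangles with sharp edges, finite Fourier expansion and partial summation, which is the reason for the twist $e(n\theta)$ in Theorem \ref{main2}. We expand in both variables at once, as is usual for modular hyperbolas \cite{shp}, and we use the familiar remark that a main term independent of $a$ need not be computed. A single estimate then covers all $x>q^{3/2-\eta}$. Beyond the rudiments of congruences, the only arithmetic fact that we quote is $\tau(n)\ll_\epsilon n^\epsilon$.

Throughout, $q=p^k$ with $p$ an odd prime, and implied constants may depend on $k$. An \emph{interval} $I$ is a finite set of consecutive integers, and $|I|$ is its cardinality.

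\section{Proof of Theorem \ref{main2}}

We begin with a weak form of Sali\'e's classical formula \cite{sal} (see also \cite[(12.39)]{iwakow}), with a proof for completeness. Recall that a unit is a square mod $q$ exactly when it is a square mod $p$.

\begin{lemma}[Sali\'e's formula]\label{salie}
Let $k\ge 2$ and $p\nmid b$. Then $S(n,b;q)=0$ unless $nb\equiv \ell^2 \bmod q$ for a unit $\ell$, in which case
\[
S(n,b;q)=2\,{\rm Re}\Big(G(\ell)\,e\Big(\frac{2\ell}{q}\Big)\Big).
\]
Here $|G(\ell)|=q^{1/2}$ and, for given $q$, the number $G(\ell)$ depends only on $\ell \bmod p$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u(1+jq/p)$ multiplies the summand of $S(n,b;q)$ by $e(j(nu-b\overline{u})/p)$. Averaging over $j \bmod p$ leaves only the $u$ with $nu\equiv b\overline{u} \bmod p$. There are none unless $nb\equiv\ell^2 \bmod q$ for a unit $\ell$.

In that case, let $H$ be the group of classes $z \bmod q$ with $z\equiv 1 \bmod p$. It has odd order, so squaring permutes it. The remaining $u$ are thus given, once each, by $nu\equiv\pm\ell z^2 \bmod q$ with $z\in H$, and then
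\[
nu+b\overline{u}\equiv \pm\ell(z^2+\overline{z}^2)\equiv\pm\ell\big(2+(z-\overline{z})^2\big) \bmod q.
\]
The map $z\mapsto z-\overline{z}$ is a bijection from $H$ to $p\mathbb{Z}/q\mathbb{Z}$, because its values at $z_1,z_2\in H$ differ by $z_1-z_2$ times the unit $1+\overline{z_1z_2}$. This gives the formula, with
\[
G(\ell)=\sum_{w\in p\mathbb{Z}/q\mathbb{Z}} e\Big(\frac{\ell w^2}{q}\Big),\qquad |G(\ell)|^2=\sum_{h,w\in p\mathbb{Z}/q\mathbb{Z}} e\Big(\frac{\ell (h^2+2hw)}{q}\Big).
\]
In the double sum, the $p$ multiples $h$ of $q/p$ contribute $q/p$ each and the other $h$ contribute $0$, so $|G(\ell)|^2=q$. Finally, the substitution $w\mapsto zw$ shows that $G(\ell z^2)=G(\ell)$ for all $z\in H$.
\end{proof}

It follows that for $k\ge 2$ and all integers $n$ and $b$,
\begin{align}
\label{crude} |S(n,b;q)|\le 2gq^{1/2}, \qquad\text{where } g=(n,b,q).
\end{align}
Indeed, this is trivial if $g\ge q^{1/2}$. Otherwise $p^2$ divides $q/g$, and the lemma applies to the right hand side of $S(n,b;q)=gS(n/g,b/g;q/g)$, after interchanging $n$ and $b$ if necessary.

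Next comes Weyl's differencing \cite{wey}, in an averaged form. Averages of Weyl sums over the multiples of a polynomial are a standard tool in the study of fractional parts; see \cite{bak}. Let $1\le T\le p$ be an integer. For $d\ge 1$ and $p\nmid c$, define
\[
W_d(c)=\sup_{I,f}\Big|\sum_{t\in I}e(f(t))\Big|,
\]
where $I$ runs over the intervals with $|I|\le T$ and $f$ over the real polynomials with leading term $ct^d/p$. This depends only on $c \bmod p$, and $W_d(-c)=W_d(c)$.

\begin{lemma}[Weyl sums on average]\label{weyl}
For $1\le d<p$ we have
\[
A_d:=\frac1p\sum_{c=1}^{p-1}W_d(c)\ll_d T^{1-2^{1-d}}\log p.
\]
\end{lemma}

\begin{proof}
Summing a geometric series gives $W_1(c)\le 1/|\sin(\pi c/p)|$, so $A_1\ll\log p$. For $d\ge 2$ and $1\le h<T$, the polynomial $f(t+h)-f(t)$ has leading term $dhc\,t^{d-1}/p$, and $p\nmid dh$. Expanding the square of the sum over $t$, we get
\[
W_d(c)^2\le T+2\sum_{1\le h<T}W_{d-1}(dhc).
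\]
The map $c\mapsto dhc$ permutes the nonzero classes mod $p$. Averaging over $c$ and using Cauchy's inequality, we obtain $A_d^2\le T+2TA_{d-1}$. The lemma follows by induction.
\end{proof}

We can now prove Theorem \ref{main2}. It is trivial for $p\le 2k$, since $q$ is then bounded, so let $p>2k$. For $0\le j<k$, the numerator and denominator of $\binom{1/2}{j}$ are prime to $p$. Choose integers $\gamma_j\equiv\binom{1/2}{j} \bmod q$ and put $P(y)=\sum_{j<k}\gamma_jy^j$. The formal series $\sum_{j\ge 0}\binom{1/2}{j}y^j$ has square $1+y$. Hence for every multiple $y$ of $p$,
\begin{align}
\label{root} P(y)^2\equiv 1+y \bmod q, \qquad P(y)\equiv 1 \bmod p.
\end{align}

Take $T=\lfloor p^\lambda\rfloor$, and let $K$ be an interval with $|K|\le pT$. Write $n\in K$ as $n=r+pt$ with $0\le r<p$. For each $r$, the variable $t$ runs over an interval of at most $T$ integers. By Lemma \ref{salie}, we need only consider those $r$ for which $rb\equiv\ell^2 \bmod q$ with a unit $\ell$, and we fix one $\ell$ for each such $r$. By (\ref{root}), the integer $\ell P(p\overline{r}t)$ is a square root of $nb$ mod $q$, and it is congruent to $\ell$ mod $p$. Therefore
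\[
S(r+pt,b;q)=2\,{\rm Re}\Big(G(\ell)\,e\Big(\frac{2\ell P(p\overline{r}t)}{q}\Big)\Big).
\]
As $k\ge 3$, the polynomials $\pm 2\ell P(p\overline{r}t)/q+(r+pt)\theta$ have leading terms $\pm c_rt^{k-1}/p$, where $c_r=2\gamma_{k-1}\ell\,\overline{r}^{\,k-1}$ is prime to $p$. Since
\[
c_r^2\,r^{2k-3}\equiv 4\gamma_{k-1}^2b \bmod p,
\]
each class mod $p$ contains $c_r$ for at most $2k-3$ values of $r$. Lemma \ref{weyl} now gives
\[
\Big|\sum_{n\in K}S(n,b;q)e(n\theta)\Big|\le 2q^{1/2}\sum_rW_{k-1}(c_r)\ll q^{1/2}pA_{k-1}\ll q^{1/2}pT^{1-2^{2-k}}\log p.
\]
The range $1\le n\le N$ splits into at most $2N/(pT)$ such intervals $K$, and $T\ge p^\lambda/2$. This proves Theorem \ref{main2}. \qed

\section{Proof of Theorem \ref{main}}

Let $k$, $\eta$ and $x$ be as in Theorem \ref{main}, and note that $\eta\le \frac{1}{640}$. For intervals $I,J$ and $(a,q)=1$, put
\[
B(I,J;a)=\#\{(u,v)\in I\times J:\ uv\equiv a \bmod q\}.
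\]
The first of the two lemmas below reduces the theorem to an estimate for this count. The second expresses the count in terms of Kloosterman sums.

\begin{lemma}[Covering by rectangles]\label{cover}
Suppose that for all intervals $I,J$ there is a number $M(I,J)$ such that, for every $a$ prime to $q$,
\begin{align}
\label{box} B(I,J;a)=M(I,J)+O\big((q^{1/2-2\eta}+q^{-11/40}|I|)\log^3q\big).
\end{align}
Then Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Put $\Delta=x^{-\eta/3}$ and $U_j=(1+\Delta)^j$. For each of the $O(\Delta^{-1}\log x)$ integers $j\ge 0$ with $U_j\le x$, let
\[
I_j=\{u:\ U_j\le u<U_{j+1}\},\qquad J_j=\{v:\ 1\le v\le x/U_j\}.
\]
The rectangles $I_j\times J_j$ are disjoint. They cover all pairs of positive integers with $uv\le x$, and all of their points satisfy $uv<(1+\Delta)x$. Since $\Delta x\ge q$ and $\tau(n)\ll n^{\eta/12}$, we have
\[
0\le \sum_jB(I_j,J_j;a)-\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\tau(n)\le\sum_{\substack{x<n<(1+\Delta)x\\ n\equiv a \bmod q}}\tau(n)\ll\frac{x^{1-\eta/4}}{q}.
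\]
Each rectangle has $|I_j||J_j|\le 2x$. As $B$ is symmetric in its two intervals, we may apply (\ref{box}) with $I$ the shorter side, so that $|I|\ll x^{1/2}$. The hypothesis $x>q^{3/2-\eta}$ gives
\[
q^{3/2-2\eta}\le x^{1-2\eta/3},\qquad q^{29/40}\le q^{3/4-3\eta/2}\le x^{1/2-2\eta/3},
\]
so the error in (\ref{box}) is $O(\Delta^2xq^{-1}\log^3x)$. Summing over $j$, we find that
\[
\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\tau(n)=M+O\Big(\frac{x^{1-\eta/4}}{q}\Big)
\]
with $M$ independent of $a$. Subtracting from this formula its average over the reduced classes $a \bmod q$ gives (\ref{goal}).
\end{proof}

For an interval $I$, write
\[
\hat{I}(n)=\frac1q\sum_{u\in I}e\Big(-\frac{nu}{q}\Big).
\]
Summing the geometric series, we find real numbers $\theta_1,\theta_2$, independent of $n$, such that for $0<|n|<q/2$,
\begin{align}
\label{hat} \hat{I}(n)=\frac{e(n\theta_1)-e(n\theta_2)}{2iq\sin(\pi n/q)},\qquad |\hat{I}(n)|\le\min\Big\{\frac{|I|}{q},\frac{1}{|n|}\Big\}.
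\end{align}

\begin{lemma}[Finite Fourier expansion]\label{fourier}
There is a number $M(I,J)$ such that, for every $a$ prime to $q$,
\begin{align}
\label{expand} B(I,J;a)=M(I,J)+2\,{\rm Re}\sum_{0<|m|<q/2}\hat{J}(m)\sum_{0<n<q/2}\hat{I}(n)S(n,am;q).
\end{align}
\end{lemma}

\begin{proof}
The number of $u\in I$ with $u\equiv y \bmod q$ is $\sum_{|n|<q/2}\hat{I}(n)e(ny/q)$. Multiply this by the corresponding expression for the number of $v\in J$ with $v\equiv a\overline{y} \bmod q$, and sum over the units $y \bmod q$. The result is
\[
B(I,J;a)=\sum_{|n|,|m|<q/2}\hat{I}(n)\hat{J}(m)S(n,am;q).
\]
The terms with $nm=0$ do not depend on $a$, because $S(0,am;q)=S(0,m;q)$. Call their sum $M(I,J)$. The other terms fall into complex conjugate pairs, indexed by $(n,m)$ and $(-n,-m)$.
\end{proof}

It remains to show that the double sum in (\ref{expand}) fits into the error term of (\ref{box}). Consider first the terms with $p\mid m$. Using (\ref{crude}) and (\ref{hat}), and sorting them by the value $p^s$ of $(n,m,q)$, we see that they contribute
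\[
\ll q^{1/2}\sum_{\substack{0<n,m<q\\ p\mid m}}\frac{(n,m,q)}{nm}\ll q^{1/2}\Big(\frac1p+\sum_{s\ge 1}\frac{p^s}{p^{2s}}\Big)\log^2q\ll q^{1/2-2\eta}\log^2q.
\]

Now fix $m$ with $p\nmid m$, and consider the sum over $n$. By (\ref{crude}) and (\ref{hat}), the terms with $n\le p^{9/8}$ contribute
\[
\ll p^{9/8}q^{-1/2}|I|\le q^{-11/40}|I|,
\]
where we used $k\ge 5$. Split the other $n$ into $O(\log q)$ ranges $N<n\le\min\{2N,q/2\}$ with $N\ge p^{9/8}$. Since $p^{2^{-k-1}}=q^{2\eta}$, Theorem \ref{main2} with $\lambda=\frac18$ gives
\[
\sum_{N<n\le N'}S(n,am;q)e(n\theta)\ll Nq^{1/2-2\eta}\log q
\]
for $N<N'\le 2N$ and $\theta\in\{\theta_1,\theta_2\}$. On each range, the weight $1/(q\sin(\pi n/q))$ in (\ref{hat}) is positive, decreasing and at most $1/N$. By partial summation, each range therefore contributes $O(q^{1/2-2\eta}\log q)$. Altogether,
\[
\sum_{0<n<q/2}\hat{I}(n)S(n,am;q)\ll q^{-11/40}|I|+q^{1/2-2\eta}\log^2q.
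\]
Multiplying by $|\hat{J}(m)|\le 1/|m|$ and summing over $m$, we obtain (\ref{box}). By Lemma \ref{cover}, Theorem \ref{main} is proved. \qed

\end{document}
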